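\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\OT}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dcx}{d_{\mathrm{cx}}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Stochastic Optimization under Bandit Feedback:\\ The Optimal Regret Exponent is $7/12$}
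\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner repeatedly solves a stochastic optimization problem on $n$ independent random variables with unknown distributions, and after each round sees only the total payoff of its policy. Gatmiry, Kesselheim, Singla, and Wang showed that this bandit feedback suffices for $\OT(\poly(n)\sqrt T)$ regret in the single-item Prophet Inequality and Pandora's Box problems. They asked how much feedback stochastic optimization needs in general.

We determine the optimal dependence on $T$ for a class that contains Prophet Inequality, Pandora's Box, and Stochastic Probing under arbitrary downward-closed constraints. Every problem in the class admits $\OT(\poly(n)\,T^{7/12})$ regret against the optimal adaptive policy, for arbitrary distributions on $[0,1]$. The exponent is tight: $\Omega(T^{7/12})$ regret is unavoidable for a probing problem with five items, and for the bipartite matching Prophet Inequality with $O(\log T)$ edges. So bandit feedback is strictly weaker than semi-bandit feedback, but explore-then-commit can always be beaten. We also show that $\sqrt T$ regret is possible when the supports are finite and known, and for Prophet Inequality constraints with few states. The latter gives a polytime $\OT(\poly(n)\sqrt T)$ regret algorithm for the $k$-item problem, where the previous bound was exponential in $k$.

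Our algorithms linearize the problem around empirical distributions. The main tool is an experimental design under which random errors outside a low-dimensional model are not amplified by the dimension.
\end{abstract}

\section{Introduction}

Many problems in Stochastic Optimization follow one template. There are $n$ independent random variables, a policy inspects them adaptively, and it collects a payoff that depends on its choices and on the values. Examples include combinatorial Prophet Inequality \cite{KW12,Rub16,GW19}, combinatorial Pandora's Box \cite{Sin18}, and Stochastic Probing \cite{GN13,GNS17}. When the distributions are unknown, the problem is played for $T$ rounds on fresh draws, and the learner tries to minimize the \emph{regret}
\[
\textstyle T\cdot\opt-\E\big[\sum_{t=1}^T Y_t\big].
\]
Here $Y_t$ is the payoff in round $t$, and $\opt$ is the expected payoff of the best policy for the true distributions. After a round, the learner may see all $n$ values (\emph{full} feedback), the values that its policy inspected (\emph{semi-bandit} feedback), or just the number $Y_t$ (\emph{bandit} feedback).

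Gatmiry, Kesselheim, Singla, and Wang \cite{GKSW24} asked how little feedback suffices to retain the $\sqrt T$ regret of the full-feedback model. They proved that bandit feedback is enough for the single-item Prophet Inequality and Pandora's Box problems. Since then, $\sqrt T$ regret has been established in great generality under semi-bandit feedback \cite{AGN24,ZN26,HG26,HKS26}. Much less is known under bandit feedback. For selecting $k$ items, the known $\sqrt T$ bound is exponential in $k$ and requires discrete distributions \cite{ZGN26}. For general constraints and distributions, we know of no bound better than the $T^{2/3}$ of explore-then-commit, and no lower bound better than $\sqrt T$.

\begin{quote}
\emph{Does bandit feedback allow $\poly(n)\sqrt T$ regret for all of these problems? If not, what is the right rate?}
\end{quote}
We show that the answer to the first question is no, and that the right rate is $T^{7/12}$. Throughout, $T\ge2$, and $\OT(\cdot)$ hides factors polylogarithmic in $T$.

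\subsection{General Problems under Bandit Feedback}

Let $X_i\sim\D_i$, for $i\in[n]$, be independent with values in $[0,1]$.

\begin{Definition}[Adaptive Problem]\label{def:problem}
An \emph{adaptive problem} is a known finite rooted tree with three kinds of internal nodes. At a \emph{decision node} the policy picks a child. At a \emph{chance node} a child is drawn from a known distribution. A \emph{probe node} has one child and shows some $X_i$ to the policy. Every root-to-leaf path probes each variable once and has at most $H\ge 1$ decision nodes. Reaching leaf $\ell$ gives payoff $f_\ell(X_1,\dots,X_n)\in[-n,n]$, for a known function $f_\ell$. We require that for every $i$, some policy has a payoff that determines $X_i$.

The problem is \emph{convex} if every $f_\ell$ is convex and $1$-Lipschitz in each coordinate separately.
\end{Definition}

Variables that a policy never inspects are probed just above the leaf, after its last decision. A \emph{state} is a node together with the values probed above it, and a \emph{policy} chooses a child in every state of a decision node. The policy reacts to the values during a round, but the learner only receives the payoff.

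Any problem whose payoff is the total value of the selected items, minus known inspection costs in $[0,1]$, is convex. The last requirement of the definition is met by selecting item $i$ alone. So the following are all convex adaptive problems with $H=O(n)$:
\begin{itemize}
\item Prophet Inequality under any downward-closed constraint, with fixed, random, or free order.
\item Pandora's Box under any downward-closed constraint, with or without obligatory inspection.
\item Stochastic Probing, with one downward-closed constraint on the probed set and another on the selected set, with or without commitment.
\end{itemize}

\begin{Theorem}\label{thm:upper}
Every convex adaptive problem has an algorithm with $\OT\big((n^5+nH)\,T^{7/12}\big)$ regret under bandit feedback, for arbitrary distributions on $[0,1]$.
\end{Theorem}

The bound is independent of the size of the tree and of the supports. We have not optimized the polynomial in $n$. The exponent of $T$ cannot be improved.

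\begin{Theorem}\label{thm:lower}
Under bandit feedback, every algorithm has worst-case regret $\Omega(T^{7/12})$ on
\begin{enumerate}[label=(\alph*)]
\item a fixed Stochastic Probing problem with five items, and
\item the Prophet Inequality for matchings in a bipartite multigraph with $O(\log T)$ edges that arrive in a known order.
\end{enumerate}
\end{Theorem}

The learner in Theorem~\ref{thm:lower} sees its exact real-valued payoff, and it can obtain an exact sample of any variable in one round. Both problems have $\OT(\sqrt T)$ regret under semi-bandit feedback \cite{HKS26}. Part (b) rules out $\poly(n)\,T^{7/12-\epsilon}$ regret for combinatorial Prophet Inequality, for every $\epsilon>0$.

\subsection{When $\sqrt T$ Regret is Possible}

The lower bound needs both a rich constraint and large supports. To measure the first, consider Prophet Inequality with arrival order $1,\dots,n$ and a downward-closed constraint that contains all singletons. We say that the constraint \emph{has $S$ states} if it is described by a layered graph with a single start state and $S$ states in layers $1,\dots,n$. Each state in layer $i$ has a successor for rejecting item $i$, and another for accepting it if that is allowed. For selecting $k$ items, $S\le n(k+1)$.

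\begin{Theorem}\label{thm:states}
Prophet Inequality with an $S$-state constraint has an algorithm with $\OT\big((n^3+nS)\sqrt T\big)$ regret under bandit feedback. A variant that loses a factor $\sqrt S$ runs in time $\poly(S,T)$. Conversely, for every large enough $S$ and every $T$, some constraint with at most $S$ states and $O(\log S)$ items forces $\Omega\big(\min\{S\sqrt T/\log S,\ T^{7/12}\}\big)$ regret.
\end{Theorem}

Together with Theorem~\ref{thm:upper}, this shows that the minimax regret for $S$-state constraints is $\min\{S\sqrt T,\,T^{7/12}\}$, up to $\poly(n,\log T)$ factors. For the $k$-item problem it gives a polytime algorithm with $\OT(n^{3.5}\sqrt{kT})$ regret for arbitrary distributions. The previous bound was $O(n^{2k+1}A^k\sqrt{T\log T})$ for supports of size $A$ \cite{ZGN26}.

With small supports, neither few states nor convexity is needed.

\begin{Theorem}\label{thm:finite}
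If each $X_i$ lies in a known set of size $A$, then every adaptive problem has an algorithm with $\OT(n^5A\sqrt T)$ regret under bandit feedback.
\end{Theorem}

\begin{Remark}[Computation]
The algorithms of Theorems~\ref{thm:upper} and~\ref{thm:finite} are not polytime. The class contains problems that are NP-hard even with known distributions \cite{FLL23}. We leave open whether the same regret can be achieved efficiently given an offline solver. We also do not determine the best exponent for matroid constraints.
\end{Remark}

\subsection{High-Level Techniques}

We ignore factors of $n$ and logarithms in this overview.

\medskip\noindent\textbf{Linearization.}
The value of a policy is multilinear in $(\D_1,\dots,\D_n)$. After drawing $N$ samples of each variable, we replace this value by its first-order expansion around the empirical distributions. The error is a product of two sampling errors, so it is negligible once $N$ is somewhat larger than $\sqrt T$. That a product of two $T^{-1/4}$ errors can be ignored is the key observation in \cite{GKSW24}. Here it turns any adaptive problem into a linear bandit. With few states or small supports the dimension is small, and we get $\sqrt T$ regret.

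\medskip\noindent\textbf{The Exponent $7/12$.}
In general the dimension is infinite, because the feature vector of a policy is its expected payoff as a function of the value of $X_i$. For nearly optimal policies this function is nearly convex. We split it into a piecewise linear part with $m$ pieces and a remainder. Bandit play learns the first part with regret $m\sqrt T$. The samples determine the contribution of the remainder up to $m^{-3/2}N^{-1/2}$. This suggests the bound
\[
N+m\sqrt T+T\,m^{-3/2}N^{-1/2},
\]
which is of order $T^{7/12}$ for $m=T^{1/12}$ and $N=T^{7/12}$.

\medskip\noindent\textbf{Avoiding Amplification.}
The difficulty is that the remainder misspecifies the $m$-dimensional model. In the worst case, misspecification is amplified by $\sqrt m$ \cite{DKWY20,LSW20}, and this would give only $T^{3/5}$. Our error, however, is random, and fresh samples make it independent of how we explore. Lemma~\ref{lem:design} constructs an exploration distribution under which such an error costs only a constant times its Gaussian width.

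\medskip\noindent\textbf{Lower Bound.}
The policy sees a value $W$ and must then guess which of two variables is the better alternative to $W$. The answer is an independent bit for each of $m$ values of $W$, hidden in small bumps of a density. The learner never sees $W$, and a further item smooths the payoff. The main step is to show that any policy that extracts more information than the natural ones pays for it proportionally in regret.

\subsection{Further Related Work}

For sample complexity over product distributions, which governs full feedback, see \cite{GHTZ21}. Sharp semi-bandit bounds for the single-item problems appear in \cite{LCW25,Wan26}. Our tree model is close to the semi-bandit model of \cite{HKS26}. Under bandit feedback, Singla and Wang \cite{SW24} study sequential posted pricing, where the payoff does not reveal samples of the values. Zhuo, Gupta, and Nagarajan \cite{ZGN26} study tabular MDPs and prove that an exponential factor is necessary there. Their lower bounds concern MDPs with arbitrary unknown transitions, so they do not conflict with Theorem~\ref{thm:states}.

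Several of our ingredients come from the linear bandit literature. Exploring first and then passing to an almost low-dimensional linear bandit is used for low-rank bandits \cite{JWWN19}. Section~\ref{sec:states} uses optimism as in \cite{DHK08,APS11}, with visiting probabilities as features as in \cite{EMM21}. Designs that minimize a Gaussian width were introduced in \cite{KJKJ20,WKJ21} and combined with offline data in \cite{CTTS26}. What we add is the bound on the value of such a design in Lemma~\ref{lem:design}. Amplification is reduced by other means for kernel classes in \cite{MS26}. The last step of our lower bound is Assouad's method \cite{Tsy09}.

\section{Prophet Inequality with Few States}\label{sec:states}

We begin with the upper bounds of Theorem~\ref{thm:states}, where linearization takes its simplest form. We may assume $S\le T$.

Let $s$ be a state in layer $i$, with successors $s^0$ (reject) and $s^1$ (accept). Let $V(s)$ be the optimal value still to be collected from $s$. The optimal policy accepts if $X_i\ge\tau^*_s:=V(s^0)-V(s^1)$, and
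\[
V(s)=\E f_s(X_i),\qquad\text{where } f_s(x):=V(s^0)+(x-\tau^*_s)^+ .
\]
If $s^1$ does not exist, every threshold at $s$ is $+\infty$. For a threshold vector $\tau$, let $R(\tau)$ be its expected payoff and $z_s(\tau)$ the probability that it visits $s$.

\medskip\noindent\textbf{Initialization.}
Draw $N=\lceil n\sqrt T\rceil$ samples of each variable. A hat denotes a quantity computed under the empirical distributions. By the DKW inequality, with probability $1-2nT^{-4}$ all empirical CDFs are within $\eta:=\sqrt{2\log T/N}$ of the true ones, and we assume this. Backward induction gives $|\hat V(s)-V(s)|\le n\eta$. Call $\tau$ \emph{valid} if each finite threshold is within $2n\eta$ of $\hat\tau^*_s$. Then $\tau^*$ is valid.

\begin{Lemma}\label{lem:statelin}
There is $\theta\in[-1,1]^S$ such that every valid $\tau$ satisfies
\[
|R(\tau)-\hat R(\tau)-\ip{\hat z(\tau)}{\theta}|\le\zeta:=16n^3\eta^2 .
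\]
\end{Lemma}

\begin{proof}
Let $\theta_s:=\E f_s-\hat\E f_s$. Let $g_s(x):=(x-\tau^*_s)(\one_{x\ge\tau_s^*}-\one_{x\ge\tau_s})$ be the loss from using $\tau_s$, which is $0$ if $s^1$ does not exist. Since $\tau$ is valid, $0\le g_s\le 4n\eta$, and $g_s$ has total variation at most $8n\eta$.

Consider a run through states $s_1,\dots,s_{n+1}$. The value collected in step $i$ plus $V(s_{i+1})$ equals $f_{s_i}(X_i)-g_{s_i}(X_i)$. Summing over $i$, the payoff is
\[
\textstyle \opt+\sum_i\big(f_{s_i}(X_i)-V(s_i)\big)-\sum_i g_{s_i}(X_i).
\]
Taking expectations under the true and the empirical distributions gives
\[
\textstyle R(\tau)=\opt-\sum_s z_s\,\E g_s,\qquad
\hat R(\tau)=\opt-\ip{\hat z}{\theta}-\sum_s\hat z_s\,\hat\E g_s .
\]
Each transition probability changes by at most $\eta$, so $\sum_s|z_s-\hat z_s|\le2n\eta$ within a layer. Also $|\E g_s-\hat\E g_s|\le8n\eta^2$. So each layer contributes at most $8n^2\eta^2+8n\eta^2$ to the difference of the two sums involving $g_s$.
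\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:states}]
Write $x_t:=\hat z(\tau^{(t)})$ for the feature vector played in round $t$ after the initialization, so $\|x_t\|_2^2\le n$. Define
\[
\textstyle B_t:=nI+\sum_{u<t}x_ux_u^\top,\qquad
\hat\theta_t:=B_t^{-1}\sum_{u<t}x_u\big(Y_u-\hat R(\tau^{(u)})\big).
\]
Three terms contribute to $\|\hat\theta_t-\theta\|_{B_t}$. The noise contributes $O(n\sqrt{S\log T})$ with probability $1-T^{-2}$, by Theorem~\ref{thm:selfnorm}. The regularizer contributes at most $\sqrt{nS}$. The errors $e_u$ from Lemma~\ref{lem:statelin} contribute $\|\sum_ue_ux_u\|_{B_t^{-1}}\le\|e\|_2\le\zeta\sqrt T$. So $\|\hat\theta_t-\theta\|_{B_t}\le\beta$ for a known $\beta=\OT(n\sqrt S+n^2)$.

In round $t$, maximize $\hat R(\tau)+\ip{\hat z(\tau)}{\theta'}$ over valid $\tau$ and over $\theta'$ with $\|\theta'-\hat\theta_t\|_{B_t}\le\beta$, and play the maximizing $\tau$. Since $(\tau^*,\theta)$ is a candidate, the regret of the round is at most $2\zeta+2\beta\|x_t\|_{B_t^{-1}}$. By Cauchy--Schwarz and Theorem~\ref{thm:selfnorm}, the total regret is
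\[
O\big(n^2N+\zeta T+\beta\sqrt{ST\log T}\big)=\OT\big((n^3+nS)\sqrt T\big).
\]

For the efficient variant, let $\theta'$ range over the $2S$ points $\hat\theta_t\pm\beta\sqrt S\,B_t^{-1/2}e_j$, as in \cite{DHK08}. Their convex hull contains the confidence ellipsoid and lies in its dilation by $\sqrt S$, so the regret grows by at most this factor. For fixed $\theta'$, the objective is the value of a known MDP with an extra reward $\theta'_s$ for visiting $s$. Backward induction maximizes it, since only $N+1$ thresholds per state behave differently on the samples.
\end{proof}

\section{General Adaptive Problems}\label{sec:general}

In this section we divide all payoffs by $n$, so that they lie in $[-1,1]$, and restore this factor at the end. Steps 1--3 give an algorithm for a finite class of policies on finite domains. Section~\ref{sec:together} applies it to prove Theorems~\ref{thm:upper} and~\ref{thm:finite}.

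\medskip\noindent\textbf{Setting for Steps 1--3.}
Variable $i$ has an unknown distribution $p_i$ on a known finite set $\X_i$, and one round buys one sample from $p_i$. We view $p=(p_1,\dots,p_n)$ as a vector in $\R^D$, where $D=\sum_i|\X_i|\le T^{O(1)}$. We are given a finite class $\Pi$ of policies. Let $R(\pi;p)$ be the expected payoff of $\pi$ under the product distribution $p$. This is a known multilinear function of $p_1,\dots,p_n$.

To allow for rounding, we only assume that the observed payoff of $\pi$ lies in $[-1,1]$ and has a mean $\mu(\pi)$ with $|\mu(\pi)-R(\pi;p)|\le T^{-1/2}$. Fix
\begin{equation}\label{eq:LN}
L\ge\log(2|\Pi|n^2DT^2),\qquad N:=\lceil n^2L\sqrt T\rceil .
\end{equation}
A \emph{batch} consists of $N$ fresh samples of every variable and takes $nN$ rounds.

\subsection{Step 1: Linearization}

Draw a batch, and let $\hat p$ be its empirical distribution. Define the \emph{feature vector} $\phi_\pi\in[-1,1]^D$ by
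\[
\phi_\pi(i,x):=R(\pi;\hat p_1,\dots,\hat p_{i-1},\delta_x,\hat p_{i+1},\dots,\hat p_n),
\]
where $\delta_x$ is the point mass at $x$.

\begin{Lemma}\label{lem:lin}
With probability $1-T^{-2}$, every $\pi\in\Pi$ satisfies
\[
|\mu(\pi)-R(\pi;\hat p)-\ip{\phi_\pi}{p-\hat p}|\le2T^{-1/2}.
\]
\end{Lemma}

\begin{proof}
Let $\Delta_i:=p_i-\hat p_i$. Telescoping twice, $R(\pi;p)-R(\pi;\hat p)-\ip{\phi_\pi}{p-\hat p}$ equals
\[
\sum_{i<j}R(\pi;\ p_1,\dots,p_{i-1},\ \Delta_i,\ \hat p_{i+1},\dots,\hat p_{j-1},\ \Delta_j,\ \hat p_{j+1},\dots,\hat p_n).
\]
Fix $\pi$ and $i<j$, and condition on the samples of all other variables. The corresponding term is $\sum_{x,y}k(x,y)\Delta_i(x)\Delta_j(y)$ for a fixed kernel with $|k|\le1$.

Let $u:=\sqrt{2L/N}$. By Hoeffding's inequality, $|\sum_xk(x,y)\Delta_i(x)|\le u$ for all $y$, except with probability $2De^{-L}$. Now condition on the samples of variable $i$ too, and apply Hoeffding's inequality to variable $j$. The term is at most $u^2$ in absolute value, except with further probability $2e^{-L}$. A union bound and \eqref{eq:LN} bound all the sums by $n^2L/N\le T^{-1/2}$.
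\end{proof}

\subsection{Step 2: A Design that Does Not Amplify Random Errors}

For a finite set $\mathcal A\subset\R^D$ and a positive semidefinite matrix $\Sigma$, define
\[
\|\xi\|_{\mathcal A}:=\max_{a\in\mathcal A}|\ip a\xi|,\qquad
w(\Sigma):=\E_{\xi\sim\mathcal N(0,\Sigma)}\|\xi\|_{\mathcal A}.
\]
By Jensen's inequality, $w$ is monotone in the semidefinite order. Also $\sqrt{a^\top\Sigma a}\le2w(\Sigma)$ for all $a\in\mathcal A$.

The matrix $C$ below is the posterior covariance of a standard Gaussian parameter after $M$ noisy measurements allocated according to $\lambda$. The lemma says that we pay the bandit rate in $d$ directions of our choice, and only the prior uncertainty in the others.

\begin{Lemma}[Design Lemma]\label{lem:design}
Let $P$ be an orthogonal projection of rank at least $D-d$, and let $M>0$. There is a distribution $\lambda$ on $\mathcal A$ such that, with $\Lambda:=\E_{a\sim\lambda}[aa^\top]$ and $C:=(I+M\Lambda)^{-1}$,
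\[
w(C)\le d/\sqrt M+3\,w(P).
\]
\end{Lemma}

\begin{proof}
Choose $\lambda$ to minimize $w(C+P)$, and let $\Sigma:=C+P\succ0$. Let $\xi=\xi_1+\xi_2$, where $\xi_1\sim\mathcal N(0,C)$ and $\xi_2\sim\mathcal N(0,P)$ are independent. Let $b\in\pm\mathcal A$ be the gradient of $\|\cdot\|_{\mathcal A}$ at $\xi$. It exists almost surely and satisfies $\ip b\xi=\|\xi\|_{\mathcal A}$.

The function $y\mapsto\E\|y+\xi\|_{\mathcal A}$ is smooth and convex. Let $Q\succeq0$ be its Hessian at $0$. Differentiating the Gaussian density gives two standard identities: $\E[b\xi^\top]=Q\Sigma$, and the derivative of $w$ at $\Sigma$ in a direction $\dot\Sigma$ is $\frac12\tr(Q\dot\Sigma)$. Since $\E[\xi_1\mid\xi]=C\Sigma^{-1}\xi$, we get $\E[b\xi_1^\top]=QC$ and $\E[b\xi_2^\top]=QP$. Therefore
\begin{equation}\label{eq:split}
w(\Sigma)=\tr(QC)+\tr(QP),\qquad \tr(QP)=\E\ip b{\xi_2}\le w(P).
\end{equation}
Expanding $\E[(b-Q\xi_1)(b-Q\xi_1)^\top]\succeq0$ shows that $\Lambda':=\E[bb^\top]\succeq QCQ$.

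The matrix $\Lambda'$ is the second moment of a distribution on $\mathcal A$. Moving $\lambda$ toward that distribution changes $C$ at rate $-MC(\Lambda'-\Lambda)C$. Optimality of $\lambda$ thus gives $\tr(QC\Lambda'C)\le\tr(QC\Lambda C)$. Since $MC\Lambda C\preceq C$, we conclude that
\[
\tr\big((QC)^3\big)\le\tr(QC\Lambda'C)\le\tr(QC)/M .
\]
Let $\nu_1\ge\nu_2\ge\dots\ge0$ be the eigenvalues of $Q^{1/2}CQ^{1/2}$, and let $\nu:=\sum_j\nu_j=\tr(QC)$. We have shown $\sum_j\nu_j^3\le\nu/M$. By H\"older's inequality and AM--GM,
\[
\textstyle\sum_{j\le d}\nu_j\le d^{2/3}(\nu/M)^{1/3}\le\frac13\nu+\frac23\,d/\sqrt M .
\]
Since $C\preceq I$, each $\nu_j$ is at most the $j$-th largest eigenvalue of $Q$. The $D-d$ smallest eigenvalues of $Q$ sum to at most $\tr(QP)$, so $\sum_{j>d}\nu_j\le w(P)$. Hence $\nu\le d/\sqrt M+\frac32w(P)$. Now \eqref{eq:split} and $w(C)\le w(\Sigma)$ finish the proof.
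\end{proof}

\subsection{Step 3: Estimation and Elimination}

\begin{Lemma}[Main Lemma]\label{lem:main}
Fix $\hat p$ for which the conclusion of Lemma~\ref{lem:lin} holds. Suppose we are given:
\begin{itemize}
\item A vector $q\in\R^D$ with $q\ge p$ and $q\ge1/N$ in every coordinate. Let $\Gamma:=\mathrm{diag}(q)/N$.
\item A subspace $\U\subseteq\R^D$ of dimension at most $d$, and a number $\omega$, such that some vectors $\psi_\pi\in\U$ satisfy $\E_{\gamma\sim\mathcal N(0,\Gamma)}\max_{\pi\in\Pi}|\ip{\phi_\pi-\psi_\pi}{\gamma}|\le\omega$.
\end{itemize}
Then there is an algorithm with $\OT(nN+d\sqrt T+\omega T)$ regret against $\max_{\pi\in\Pi}\mu(\pi)$.
\end{Lemma}

Let $a_\pi:=\Gamma^{1/2}\phi_\pi$, and let $P$ be the projection onto the orthogonal complement of $\Gamma^{1/2}\U$. Then $Pa_\pi=P\Gamma^{1/2}(\phi_\pi-\psi_\pi)$. Since $P\preceq I$, every subset $\mathcal A$ of the vectors $a_\pi$ has $w(P)\le\omega$. The following procedure estimates the values of a set of policies. Apart from one batch, it plays only policies from that set.

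\begin{algorithm}[tbh]
\caption{Estimation}\label{alg:est}
\KwIn{Active policies $\Pi'\subseteq\Pi$ and a length $M\le T$.}
Get $\lambda$ and $C$ from Lemma~\ref{lem:design} for $\mathcal A=\{a_\pi:\pi\in\Pi'\}$.\\
Draw a fresh batch with empirical distribution $\tilde p$. Let $r_\pi:=R(\pi;\hat p)+\ip{\phi_\pi}{\tilde p-\hat p}$.\\
For $t=1,\dots,M$, draw $\pi_t\sim\lambda$ independently, play it, and let $y_t:=Y_t-r_{\pi_t}$.\\
Let $\hat\theta:=C\sum_ty_ta_{\pi_t}$.\\
\KwOut{$\hat\mu(\pi):=r_\pi+\ip{a_\pi}{\hat\theta}$, clipped to $[-1,1]$, for $\pi\in\Pi'$.}
\end{algorithm}

\begin{Claim}\label{clm:est}
$\E\max_{\pi\in\Pi'}|\hat\mu(\pi)-\mu(\pi)|=O\big(\sqrt{\log T}\,(d/\sqrt M+\omega)+T^{-1/2}\big)$.
\end{Claim}

\begin{proof}
Let $\theta:=\Gamma^{-1/2}(p-\tilde p)$. By Lemma~\ref{lem:lin}, $\mu(\pi)=r_\pi+\ip{a_\pi}\theta+e_\pi$ with $|e_\pi|\le2T^{-1/2}$. If $w(C)>1/2$, the claim follows from clipping and Lemma~\ref{lem:design}. Otherwise, it suffices to show $\E\|\hat\theta-\theta\|_{\mathcal A}=O(\sqrt{\log T}\,w(C))$. Since $MC\Lambda=I-C$,
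\[
\hat\theta-\theta=-C\theta+MC\,\E_{\pi\sim\lambda}[e_\pi a_\pi]+\big(\hat\theta-\E[\hat\theta\mid\tilde p]\big).
\]
We bound the three terms separately.

\emph{Sampling error.} Associate with each sample $x$ of variable $i$ the unit vector of coordinate $(i,x)$, scaled by $(Nq(i,x))^{-1/2}$. These vectors are independent and have norm at most $1$. Their second moments sum to $\mathrm{diag}(p/q)\preceq I$, and their centered sum is $-\theta$. The matrix $C$ does not depend on $\tilde p$. So Lemma~\ref{lem:compare} gives $\E\|C\theta\|_{\mathcal A}=O(\sqrt{\log T})\,w(C^2)$, and $w(C^2)\le w(C)$.

\emph{Linearization error.} For $a\in\mathcal A$, Cauchy--Schwarz gives
\[
\big|a^\top MC\,\E_\lambda[e_\pi a_\pi]\big|\le2T^{-1/2}M\sqrt{a^\top C\Lambda Ca}\le2\sqrt{M/T}\,\sqrt{a^\top Ca}\le4w(C).
\]

\emph{Bandit noise.} Condition on $\tilde p$. Then $|y_t|\le B:=4+\|\theta\|_{\mathcal A}$. The vectors $y_tC^{1/2}a_{\pi_t}/B$ are independent and have norm at most $2w(C)\le1$. Their second moments sum to at most $MC^{1/2}\Lambda C^{1/2}\preceq I$. By Lemma~\ref{lem:compare}, the third term has conditional expected norm $O(B\sqrt{\log T})\,w(C)$. Finally, $\ip{a_\pi}\theta=\ip{\phi_\pi}{p-\tilde p}$ is sub-Gaussian with variance proxy $n/N$. Hence $\E B\le4+\sqrt{2nL/N}\le6$.
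\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Start with $\Pi'=\Pi$. In phase $k=0,1,\dots$, run Algorithm~\ref{alg:est} independently $\Theta(\log T)$ times with $M=2^k$, and take the median estimate for each policy. Let $\epsilon_k$ be four times the bound of Claim~\ref{clm:est}. By Markov's inequality, each run is $\epsilon_k$-accurate on all of $\Pi'$ with probability at least $3/4$. So the medians are all $\epsilon_k$-accurate with probability $1-T^{-2}$.

At the end of the phase, discard the policies whose median is more than $2\epsilon_k$ below the largest. The best policy survives, and every survivor is within $4\epsilon_k$ of it. So phase $k\ge1$ has regret $\OT(nN+2^k\epsilon_{k-1})$, and phase $0$ has regret $\OT(nN)$. Only phases with $2^k\le T$ are started, and summing over them proves the lemma.
\end{proof}

\subsection{Initialization and Putting Everything Together}\label{sec:together}

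Small supports need no further ideas.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume $nA\le T$. Let $\Pi$ contain an optimal policy for each product distribution whose marginal probabilities are multiples of $1/(nAT)$. One of these distributions is within $\ell_1$ distance $1/T$ of the true one, so $\Pi$ contains a $2/T$-optimal policy. We can take $L=O(nA\log T)$. Apply Lemma~\ref{lem:main} with $q\equiv1$, $\U=\R^D$, $d=nA$, and $\omega=0$. The regret is $\OT(n^4A\sqrt T)$, and we restore the factor $n$.
\end{proof}

From now on the problem is convex. For a product distribution $p$, let $V_p(h)$ be the optimal expected payoff from state $h$, and let $V_p^\pi(h)$ be that of policy $\pi$. Let $\pi_p$ be the policy that moves to a child maximizing $V_p$ in \emph{every} decision state. Define
\[
\dcx(p,p'):=\max_i\ \sup\big\{|\E_{p_i}f-\E_{p'_i}f|\ :\ f\text{ convex and $1$-Lipschitz on }[0,1]\big\}.
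\]
This is at most the largest difference between corresponding CDFs.

\begin{Lemma}[Stability]\label{lem:stable}
$V_p(h)$ is convex and $1$-Lipschitz in each value observed in $h$. If $\dcx(p,p')\le\delta$, then every state $h$ satisfies
\[
|V_p(h)-V_{p'}(h)|\le n\delta\qquad\text{and}\qquad0\le V_p(h)-V_p^{\pi_{p'}}(h)\le2nH\delta .
\]
\end{Lemma}

\begin{proof}
Use induction from the leaves. Maxima and averages preserve the first property. They also do not increase $\sup|V_p-V_{p'}|$. At a probe node we integrate a convex $1$-Lipschitz function against $p_i$ instead of $p_i'$, which adds at most $\delta$. This happens at most $n$ times on a path. Consequently each decision of $\pi_{p'}$ loses at most $2n\delta$ with respect to $V_p$, and there are at most $H$ decisions.
\end{proof}

Under full feedback, this lemma already gives $\OT(\poly(n,H)\sqrt T)$ regret by playing the empirical optimum. We now use it to meet the conditions of Lemma~\ref{lem:main}. We may assume $n^4+H\le T$. For a large enough constant $c$, set
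\[
m:=\lceil T^{1/12}\rceil,\qquad G:=\lceil n\sqrt T\rceil,\qquad L:=c\,nm\log T,
\]
and let $N$ be as in \eqref{eq:LN}. The events assumed below fail with total probability $O(1/T)$, which adds $O(1)$ to the regret.

\medskip\noindent\textbf{Rounding.}
Let $\X_i:=\{0,1/G,\dots,1\}$, and let $p_i$ be the law of $X_i$ rounded down to this grid. Our policies look only at rounded values, so $|\mu(\pi)-R(\pi;p)|\le n/G\le T^{-1/2}$. By Lemma~\ref{lem:stable}, the optimal value under $p$ is within $T^{-1/2}$ of $\opt$.

\medskip\noindent\textbf{First Batch: Knots.}
Let $q$ be twice the empirical distribution, plus $64\log T/N$ in every coordinate. A Chernoff bound gives $q\ge p$. Each $q_i$ has total mass at most $3$.

For each $i$, choose a set $K_i\subseteq\X_i$ of $O(m)$ \emph{knots} as follows. Take $0$, $1$, every $\lfloor G/m\rfloor$-th grid point, and every point where the cumulative $q_i$-mass passes a multiple of $1/m$. Each open interval between consecutive knots then has length and $q_i$-mass at most $1/m$.

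Let $\mathcal I_i$ denote linear interpolation at $K_i$. For $u\in\X_i$, let $g_u(x):=(x-u)^+$ and $\bar g_{i,u}:=g_u-\mathcal I_ig_u$. The function $\bar g_{i,u}$ vanishes outside one such interval, so
\begin{equation}\label{eq:resid}
\textstyle\|\bar g_{i,u}\|_\infty\le1/m,\qquad\sum_xq_i(x)\,\bar g_{i,u}(x)^2\le m^{-3}.
\end{equation}
On the grid, every convex $1$-Lipschitz function $f$ can be written as
\begin{equation}\label{eq:hinge}
\textstyle f=f(0)+\sum_u\alpha_ug_u\qquad\text{with }\sum_u|\alpha_u|\le3 ,
\end{equation}
because its initial slope lies in $[-1,1]$ and its slope increases by at most $2$ in total.

\medskip\noindent\textbf{Second Batch: Policies.}
Let $\bar p$ be the empirical distribution of a second batch. Set $\eta:=\sqrt{2\log T/N}$ and $\delta:=c\sqrt{\log T/(m^3N)}$. Call a product distribution $p'$ on the grid \emph{plausible} if, for all $i$ and $u$,
\[
|\ip{\bar g_{i,u}}{p'_i-\bar p_i}|\le\delta\qquad\text{and}\qquad\text{the CDFs of $p_i'$ and $\bar p_i$ differ by at most $\eta$.}
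\]
The true $p$ is plausible, by the DKW inequality and by Bernstein's inequality with \eqref{eq:resid} and $N\ge m\log T$.

Group the plausible distributions by the integers $\lfloor T\ip{g_u}{p'_i}\rfloor$, for $i\in[n]$ and $u\in K_i$. Pick one $p'$ from each group, and let $\Pi$ consist of the policies $\pi_{p'}$. Then $|\Pi|\le(T+1)^{O(nm)}$, so \eqref{eq:LN} holds.

\begin{Claim}\label{clm:cover}
$\max_{\pi\in\Pi}\mu(\pi)\ge\opt-2T^{-1/2}-2nH(6\delta+3/T)$.
\end{Claim}

\begin{proof}
Let $p'$ be the representative of the group of $p$. For every $u$, the function $\mathcal I_ig_u$ is a convex combination of $g_{u'}$ and $g_{u''}$ for two knots $u',u''$. Hence $|\ip{g_u}{p_i-p'_i}|\le1/T+2\delta$. By \eqref{eq:hinge}, $\dcx(p,p')\le6\delta+3/T$. Now apply Lemma~\ref{lem:stable} and add the two rounding errors.
\end{proof}

\noindent\textbf{Third Batch: Features.}
The third batch is the batch $\hat p$ of Step 1. By the DKW inequality its CDFs are within $\eta$ of those of $p$, so $\dcx(\hat p,p')\le3\eta$ for every plausible $p'$. Let $\U$ consist of the vectors whose $i$-th block is linear between consecutive knots of $K_i$, for all $i$. Its dimension is $d=O(nm)$.

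\begin{Claim}\label{clm:width}
The second condition of Lemma~\ref{lem:main} holds with $\omega=O(n\delta+H/\sqrt T)$.
\end{Claim}

\begin{proof}
Fix $\pi\in\Pi$ and $i$. Run $\pi$ under $\hat p$, and let $h$ be the random state in which $X_i$ is probed. Its law does not depend on the distribution of $X_i$. Let $(h,x)$ be the next state when $X_i=x$. Then
\[
\phi_\pi(i,x)=\E_h\,V^\pi_{\hat p}(h,x)=f_{\pi,i}(x)+e_{\pi,i}(x),\qquad\text{where }f_{\pi,i}(x):=\E_h\,V_{\hat p}(h,x).
\]
By Lemma~\ref{lem:stable}, $f_{\pi,i}$ is convex and $1$-Lipschitz, and $|e_{\pi,i}|\le6nH\eta$. Take $\psi_\pi:=(\mathcal I_if_{\pi,i})_{i\in[n]}\in\U$. By \eqref{eq:hinge},
\[
\textstyle|\ip{\phi_\pi-\psi_\pi}\gamma|\le3\sum_i\max_u|\ip{\bar g_{i,u}}{\gamma_i}|+|\ip{e_\pi}\gamma| .
\]
By \eqref{eq:resid}, each $\ip{\bar g_{i,u}}{\gamma_i}$ is Gaussian with variance at most $1/(m^3N)$. So the first term has expectation $O(n\delta)$. Each $\ip{e_\pi}\gamma$ is Gaussian with variance at most $(6nH\eta)^2\cdot3n/N$. So the expected maximum of the second term over $\Pi$ is $O(n^{3/2}H\sqrt{L\log T}/N)=O(H/\sqrt T)$.
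\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Draw the three batches and run the algorithm of Lemma~\ref{lem:main}. By Claims~\ref{clm:cover} and~\ref{clm:width}, the regret is
\[
\OT\big(nN+nm\sqrt T+H\sqrt T+nH\delta T\big).
\]
We have $N=\OT(n^3m\sqrt T)$ and $\delta=O(n^{-3/2}m^{-2}T^{-1/4})$. So the regret is
\[
\OT\big(n^4m\sqrt T+H\sqrt T+HT^{3/4}/m^2\big)=\OT\big((n^4+H)\,T^{7/12}\big).
\]
Restoring the factor $n$ proves the theorem.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first analyze an abstract guessing game, and then embed it in the two problems of Theorem~\ref{thm:lower}. For readability, values lie in $[0,10]$; dividing by $10$ changes only constants. We may fix all random coins of the learner, including those of its policies, so all policies are deterministic.

\subsection{A Guessing Game}

Let $m\le T^{1/12}$ be a power of two, and let $\rho:=c_1m^3/\sqrt T$ for a small constant $c_1\le1/8$. Split $[2,4]$ into $2m$ cells of length $1/m$. Number the cells in $[3,4]$ by $j\in[m]$, and let $w_j$ be the midpoint of cell $j$.

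Define the bump $\varphi(u)$ to be $-1$ for $|u|\le\frac14$, to be $+1$ for $\frac14<|u|\le\frac12$, and to be $0$ otherwise. It is orthogonal to affine functions, and $\int u^+\varphi(u)\,du=\frac1{16}$. The instance with hidden signs $\sigma\in\{\pm1\}^m$ has these independent variables:
\begin{itemize}
\item $W$ is uniform on the midpoints of the $2m$ cells.
\item $X_0$ has atoms of mass $\frac13$ at $1$ and at $5$, and density $\frac13$ on $[3,4]$.
\item $X_1$ has the same atoms, and density $\frac13\big(1+\rho\sum_j\sigma_j\varphi(m(x-w_j))\big)$ on $[3,4]$.
\item $Z$ has a fixed $C^2$ density $\kappa$ on $\R$ that is positive exactly on $(5,10)$.
\end{itemize}
The variables $X_0$ and $X_1$ have the same mean, and
\begin{equation}\label{eq:gap}
\E\max\{w_j,X_1\}-\E\max\{w_j,X_0\}=\sigma_j\Delta,\qquad\Delta:=\rho/(48m^2).
\end{equation}
A \emph{rule} is a map $J$ from the values of $W$ to $\{0,1\}$. Its \emph{ideal payoff} is
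\[
Y_J:=\alpha+\max\{W,X_{J(W)}\}+Z,
\]
where $\alpha$ is a known offset.

\begin{Definition}\label{def:embed}
A problem \emph{embeds the game} if every $Y_J$ is the payoff of some policy, and the following holds for an absolute constant $c_0$. To every policy, with payoff $Y$, we can assign a rule $J$ such that for all $\sigma$,
\[
\E[\mathrm{TV}]\le c_0\,\E[Y_J-Y].
\]
Here $\mathrm{TV}$ is the total variation distance between the conditional laws of $Y$ and $Y_J$ given $(W,X_0,X_1)$. These conditional laws must not depend on $\sigma$.
\end{Definition}

\begin{Lemma}\label{lem:game}
If a problem embeds the game, then every algorithm has regret $\Omega(m\sqrt T)$ for some $\sigma$.
\end{Lemma}

Let $\sigma^j$ be $\sigma$ with sign $j$ flipped. The main step bounds the information that a single round can give.

\begin{Claim}\label{clm:info}
Consider a policy with one-round regret $r$ under $\sigma$, and let $\mathcal L_\sigma$ be the law of its payoff. Then
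\[
\textstyle\sum_j\mathrm{KL}(\mathcal L_\sigma\,\|\,\mathcal L_{\sigma^j})=O\big(\rho^2(m^{-5}+r)\big).
\]
\end{Claim}

\begin{proof}
Couple $Y$ and $Y_J$ maximally given $(W,X_0,X_1)$, and let $F$ be the event $Y\ne Y_J$. All expectations are under $\sigma$. Since $Y_J$ is the payoff of a policy, $\Pr[F]\le c_0r$.

On this probability space, the likelihood ratio of $\sigma^j$ to $\sigma$ is $1+\ell_j$, where $\ell_j$ is a function of $X_1$. It is supported on cell $j$ and satisfies $|\ell_j|\le4\rho\le\frac12$. In particular, $\sum_j\ell_j^2\le16\rho^2$. For a statistic $U$, let $\chi_j(U):=\E\big[\E[\ell_j\mid U]^2\big]$. Since $-\log(1+u)\le-u+u^2$ for $|u|\le\frac12$, we have $\mathrm{KL}(\mathcal L_\sigma\|\mathcal L_{\sigma^j})\le\chi_j(Y)$.

\emph{The ideal payoff.} Flipping $\sigma_j$ changes the density of $Y_J-\alpha$ at $z$ by
\[
-\frac{2\rho\sigma_j}{3}\cdot\frac1{2m}\sum_{w:J(w)=1}\int\kappa(z-\max\{w,x\})\,\varphi(m(x-w_j))\,dx .
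\]
For $w\ne w_j$, the function $x\mapsto\kappa(z-\max\{w,x\})$ is $C^2$ on cell $j$. Since $\varphi$ is orthogonal to affine functions, the integral is $O(m^{-3})$. For $w=w_j$ the function is Lipschitz, and the integral is $O(m^{-2})$. So the change is $O(\rho m^{-3})$, and it vanishes unless $z\in[8,14]$.

On $[8,14]$ the density is at least $\frac1{12}\min_{[5.5,9]}\kappa$. For $z\le11$ this follows from the event $\{W\le2.5,\ X_{J(W)}=1\}$, and for $z\ge11$ from the event $\{X_{J(W)}=5\}$. Hence $\chi_j(Y_J)=O(\rho^2m^{-6})$.

\emph{The actual payoff.} Consider the statistic that reveals whether $F$ occurs, reveals everything on $F$, and reveals $Y_J$ outside $F$. It determines $Y$. With $\beta:=\Pr[F\mid Y_J]$, Jensen's inequality gives
\[
\chi_j(Y)\le\E[\ell_j^2\one_F]+\E\bigg[\frac{\E[\ell_j\one_{F^c}\mid Y_J]^2}{1-\beta}\bigg].
\]
Where $\beta\le\frac12$, write $\one_{F^c}=1-\one_F$. The fraction is then at most $4\,\E[\ell_j\mid Y_J]^2+4\,\E[\ell_j^2\one_F\mid Y_J]$. Where $\beta>\frac12$, the fraction is at most $\E[\ell_j^2\one_{F^c}\mid Y_J]$ by Cauchy--Schwarz, and these terms sum over $j$ to at most $16\rho^2(1-\beta)\le16\rho^2\beta$. Altogether,
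\[
\textstyle\sum_j\chi_j(Y)\le4\sum_j\chi_j(Y_J)+80\rho^2\Pr[F]=O\big(\rho^2(m^{-5}+r)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Suppose that the regret is at most $m\sqrt T$ for every $\sigma$, as otherwise we are done. Let $\mathbb P_\sigma$ be the law of the $T$ observed payoffs. By the chain rule and Claim~\ref{clm:info},
\[
\frac1m\sum_j\mathrm{KL}(\mathbb P_\sigma\|\mathbb P_{\sigma^j})
=O\Big(\frac{\rho^2}m\big(Tm^{-5}+m\sqrt T\big)\Big)
=O\big(c_1^2(1+m^6/\sqrt T)\big).
\]
Since $m^6\le\sqrt T$, this is at most $\frac12$ for small enough $c_1$. By Pinsker's inequality, the total variation distance between $\mathbb P_\sigma$ and $\mathbb P_{\sigma^j}$ is at most $\frac12$ on average over $j$.

Let $J_t$ be the rule assigned to the policy of round $t$. Say that it \emph{errs} on $j$ if $J_t(w_j)\ne\one_{\sigma_j=1}$. Pairing $\sigma$ with $\sigma^j$ shows that, for uniformly random $\sigma$, it errs on at least $m/4$ indices in expectation. By \eqref{eq:gap}, each error lowers $\E Y_{J_t}$ by $\Delta/(2m)$ compared with the best rule. The actual policy earns at most $\E Y_{J_t}$, by Definition~\ref{def:embed}. So the average regret is at least $T\Delta/8=c_1m\sqrt T/384$.
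\end{proof}

\subsection{Embedding the Game}

We use one observation in both embeddings. Condition on $(W,X_0,X_1)$, and write $Y_J=U^*+Z$. Suppose that for some number $U\le U^*$,
\begin{equation}\label{eq:dich}
\text{for every value of $Z$, either }\ Y=U+Z\ \text{ or }\ Y\le Y_J-1 .
\end{equation}
Let $\epsilon$ be the conditional probability that $Y\ne U+Z$. Then the conditional expectation of $Y_J-Y$ is at least $\epsilon+(1-\epsilon)(U^*-U)$. On the other hand,
\[
\mathrm{TV}\le\epsilon+\min\{1,\|\kappa'\|_1(U^*-U)\}\le2\epsilon+(1-\epsilon)\|\kappa'\|_1(U^*-U).
\]
So \eqref{eq:dich} implies the inequality in Definition~\ref{def:embed}, conditionally on $(W,X_0,X_1)$.

\medskip\noindent\textbf{Stochastic Probing.}
The items are $W,X_0,X_1$, and two independent copies $Z,Z'$ of the noise. The policy may probe $W$, at most one of $X_0,X_1$, and at most one of $Z,Z'$. At the end it selects a set of probed items contained in $\{W,Z\}$ or in $\{X_0,X_1,Z'\}$. The payoff is the total value selected.

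\begin{Claim}\label{clm:probing}
This problem embeds the game with $\alpha=0$.
\end{Claim}

\begin{proof}
Only one noise item is probed, so we write $Z$ for its value. To earn $Y_J$, probe $W$, then $X_{J(W)}$, and then the noise item that is compatible with the larger of the two.

Now take any policy. We may assume that it probes $W$ first, and we condition on $W=w$.

Suppose that it next probes $X_0$ or $X_1$, and let $J(w)$ be that index. If it goes on to probe a noise item, let $U\in\{w,X_{J(w)}\}$ be the value compatible with that item. Otherwise let $U=U^*$. Any selection other than the compatible pair contains at most one item, and loses at least $2$ against $Y_J$. So \eqref{eq:dich} holds.

In all other cases set $J(w)=0$. If the policy stops or next probes the noise item compatible with $W$, then $Y\le w+Z$. Its expected loss against $Y_J$ is at least $\E(X_0-w)^+\ge\frac13$. If it next probes the other noise item, then $Y\le X_k+Z$ for an index $k$ determined by $(w,Z)$. Since $\E X_0=\E X_1$, its expected loss is at least $\E(w-X_0)^+\ge\frac13$. In both cases the loss is at least $\frac13\E[\mathrm{TV}\mid W=w]$, because $\mathrm{TV}\le1$.
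\end{proof}

\noindent\textbf{Bipartite Matching.}
In a Prophet Inequality, a rejected value cannot be recalled. We simulate the recall of $W$ by an alternating path. Let $b:=\log_2(2m)$, and write
\[
\textstyle W=w_{\min}+\sum_{l=1}^b\beta_l2^{1-l},\qquad w_{\min}:=2+\frac1{2m},
\]
with independent fair bits $\beta_l$. The left vertices are $u_0,u_1$ and $a_l,a'_l$ for $l\in[b]$. The right vertices are $v_0,v^*$ and $v_l,v'_l$ for $l\in[b]$. The edges arrive in this order:
\begin{enumerate}
\item For each $l$, the edge $a'_lv'_l$ with value $5+\beta_l2^{1-l}$.
\item The edges $u_0v^*$ and $u_1v^*$, each with value $5$.
\item The edges $u_0v_0$ and $u_1v_0$, with values $X_0$ and $X_1$.
\item For $l=1,\dots,b$, five edges with fixed values. The edge $a_lv_{l-1}$ has value $5$, increased by $w_{\min}$ when $l=1$. The edge $a_lv_l$ has value $5-2^{1-l}$. The edges $a_lv'_l$ and $a'_lv_l$, and a second copy of $a'_lv'_l$, have value $5$.
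\item An edge with value $Z$, between two new vertices.
\end{enumerate}

\begin{Claim}\label{clm:matching}
This problem embeds the game with $\alpha=10b+5$.
\end{Claim}

\begin{proof}
Call the edges in groups 1 and 4 the \emph{gadget}. A matching in the gadget has value at most $10b+W$, since each left vertex gets at most its best edge.

A matching in the gadget that avoids $v_0$ has value at most $10b$. Indeed, if one of its $2b$ left vertices is unmatched, the value is at most $10b-5+2$. Otherwise, by induction on $l$, the vertices $a_l,a'_l$ are matched to $v_l,v'_l$. Either way of doing so has value at most $10$.

Both bounds can be attained online. In group 1, accept exactly the edges with $\beta_l=1$. If $v_0$ is free when group 4 starts, take every $a_lv_{l-1}$, and take the second copy of $a'_lv'_l$ whenever $\beta_l=0$. This gives $10b+W$. If $v_0$ is taken, use $a_lv_l$ when $\beta_l=1$, and use $a_lv'_l$ and $a'_lv_l$ when $\beta_l=0$. This gives $10b$. So to earn $Y_J$, also accept $u_{1-J(W)}v^*$, accept $u_{J(W)}v_0$ if its value exceeds $W$, and accept the last edge.

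Now take any policy. Its decisions in group 2 depend only on $W$. Let $J(W)=1$ if it accepts $u_0v^*$, and $J(W)=0$ otherwise. Let $U$ be its payoff before the last edge. If it accepts an edge of group 2, then it can use only $X_{J(W)}$ from group 3, so $U\le10b+5+\max\{W,X_{J(W)}\}=U^*$. If it accepts neither, then $U\le10b+5\le U^*$. Finally, $Y=U+Z$ or $Y=U\le Y_J-5$. So \eqref{eq:dich} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:states}]
Let $m$ be the largest power of two with $m\le T^{1/12}$. Lemma~\ref{lem:game} with Claims~\ref{clm:probing} and~\ref{clm:matching} gives regret $\Omega(T^{7/12})$. The graph has $6b+5=O(\log T)$ edges. This proves Theorem~\ref{thm:lower}.

For Theorem~\ref{thm:states}, let a state be the set of matched vertices that have an edge still to arrive. Apart from $O(1)$ vertices, this set is a union of pairs $\{a'_l,v'_l\}$. So the constraint has $O(b2^b)=O(m\log(2m))$ states. Take the largest power of two $m\le T^{1/12}$ for which the number of states is at most $S$, and apply Lemma~\ref{lem:game}.
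\end{proof}

\begin{thebibliography}{JWWN19}\small\setlength{\itemsep}{0pt}

\bibitem[AGN24]{AGN24} A.~Agarwal, R.~Ghuge, and V.~Nagarajan. Semi-bandit learning for monotone stochastic optimization. In \emph{FOCS}, 2024.

\bibitem[APS11]{APS11} Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari. Improved algorithms for linear stochastic bandits. In \emph{NeurIPS}, 2011.

\bibitem[CTTS26]{CTTS26} K.~Chandak, V.~Tkachuk, X.~Tan, and C.~Szepesv\'ari. Gaussian-width bounds for offline-to-online linear bandits. arXiv:2610.12990, 2026.

\bibitem[DHK08]{DHK08} V.~Dani, T.~Hayes, and S.~Kakade. Stochastic linear optimization under bandit feedback. In \emph{COLT}, 2008.

\bibitem[DKWY20]{DKWY20} S.~Du, S.~Kakade, R.~Wang, and L.~Yang. Is a good representation sufficient for sample efficient reinforcement learning? In \emph{ICLR}, 2020.

\bibitem[EMM21]{EMM21} Y.~Efroni, N.~Merlis, and S.~Mannor. Reinforcement learning with trajectory feedback. In \emph{AAAI}, 2021.

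\bibitem[FLL23]{FLL23} H.~Fu, J.~Li, and D.~Liu. Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. In \emph{STOC}, 2023.

\bibitem[GHTZ21]{GHTZ21} C.~Guo, Z.~Huang, Z.~G. Tang, and X.~Zhang. Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem. In \emph{COLT}, 2021.

\bibitem[GKSW24]{GKSW24} K.~Gatmiry, T.~Kesselheim, S.~Singla, and Y.~Wang. Bandit algorithms for prophet inequality and Pandora's box. In \emph{SODA}, 2024. arXiv:2211.08586.

\bibitem[GN13]{GN13} A.~Gupta and V.~Nagarajan. A stochastic probing problem with applications. In \emph{IPCO}, 2013.

\bibitem[GNS17]{GNS17} A.~Gupta, V.~Nagarajan, and S.~Singla. Adaptivity gaps for stochastic probing: Submodular and XOS functions. In \emph{SODA}, 2017.

\bibitem[GW19]{GW19} N.~Gravin and H.~Wang. Prophet inequality for bipartite matching: Merits of being simple and non adaptive. In \emph{EC}, 2019.

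\bibitem[HG26]{HG26} T.~Hu and R.~Ghuge. Near-optimal regret bounds for monotone stochastic optimization under semi-bandit feedback. arXiv:2610.17320, 2026.

\bibitem[HKS26]{HKS26} T.~Harada, Y.~Kawase, and H.~Sumita. Beyond monotonicity: Stochastic online optimization under semi-bandit feedback. arXiv:2611.02739, 2026.

\bibitem[JWWN19]{JWWN19} K.-S. Jun, R.~Willett, S.~Wright, and R.~Nowak. Bilinear bandits with low-rank structure. In \emph{ICML}, 2019.

\bibitem[KJKJ20]{KJKJ20} J.~Katz-Samuels, L.~Jain, Z.~Karnin, and K.~Jamieson. An empirical process approach to the union bound: Practical algorithms for combinatorial and linear bandits. In \emph{NeurIPS}, 2020.

\bibitem[KW12]{KW12} R.~Kleinberg and S.~M. Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.

\bibitem[LCW$^+$25]{LCW25} J.~Liu, Z.~Chen, K.~Wang, H.~Luo, and L.~Ratliff. Improved regret and contextual linear extension for Pandora's box and prophet inequality. arXiv:2505.18828, 2025.

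\bibitem[LSW20]{LSW20} T.~Lattimore, C.~Szepesv\'ari, and G.~Weisz. Learning with good feature representations in bandits and in RL with a generative model. In \emph{ICML}, 2020.

\bibitem[MS26]{MS26} D.~Maran and C.~Szepesv\'ari. Sharper guarantees for misspecified kernelized bandit optimization. arXiv:2605.05967, 2026.

\bibitem[Rub16]{Rub16} A.~Rubinstein. Beyond matroids: Secretary problem and prophet inequality with general constraints. In \emph{STOC}, 2016.

\bibitem[Sin18]{Sin18} S.~Singla. The price of information in combinatorial optimization. In \emph{SODA}, 2018.

\bibitem[SW24]{SW24} S.~Singla and Y.~Wang. Bandit sequential posted pricing via half-concavity. In \emph{EC}, 2024.

\bibitem[Tro15]{Tro15} J.~Tropp. An introduction to matrix concentration inequalities. \emph{Foundations and Trends in Machine Learning}, 8(1--2), 2015.

\bibitem[Tsy09]{Tsy09} A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

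\bibitem[Wan26]{Wan26} K.~Wang. Optimal no-regret learning for repeated prophet inequality. arXiv:2609.23265, 2026.

\bibitem[WKJ21]{WKJ21} A.~Wagenmaker, J.~Katz-Samuels, and K.~Jamieson. Experimental design for regret minimization in linear bandits. In \emph{AISTATS}, 2021.

\bibitem[ZGN26]{ZGN26} Z.~Zhuo, A.~Gupta, and V.~Nagarajan. Learning Markov decision processes under fully bandit feedback. arXiv:2602.02260, 2026.

\bibitem[ZN26]{ZN26} Z.~Zhuo and V.~Nagarajan. Near-optimal regret for semi-bandit learning of monotone stochastic problems. arXiv:2610.24446, 2026.

\end{thebibliography}

\appendix
\section{Basic Probabilistic Inequalities}

Let $\bar U$ be the average of $N$ i.i.d.\ copies of a random variable $U$. We use the following standard bounds.
\begin{itemize}
\item \emph{Hoeffding.} If $|U|\le B$, then $\Pr[|\bar U-\E U|>B\sqrt{2x/N}]\le2e^{-x}$.
\item \emph{Bernstein.} If $|U|\le B$ and $\E U^2\le v$, then $\Pr[|\bar U-\E U|>\sqrt{2vx/N}+2Bx/N]\le2e^{-x}$.
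\item \emph{Chernoff.} If $U\in\{0,1\}$, then $\Pr[\bar U<\E U/2]\le e^{-N\E U/8}$.
\item \emph{DKW.} The empirical CDF is uniformly within $\eta$ of the true one with probability at least $1-2e^{-2N\eta^2}$.
\item \emph{Maxima.} If $U_1,\dots,U_k$ are centered and sub-Gaussian with variance proxy $v$, then $\E\max_j|U_j|\le\sqrt{2v\log(2k)}$.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 1 and Lemma 11]{APS11}}]\label{thm:selfnorm}
Let $x_t\in\R^S$ be predictable with $\|x_t\|_2^2\le n$, and let $B_t=nI+\sum_{u<t}x_ux_u^\top$. Let $\xi_t$ be martingale differences with $|\xi_t|\le n$. With probability $1-T^{-2}$, all $t\le T$ satisfy $\|\sum_{u<t}\xi_ux_u\|_{B_t^{-1}}=O(n\sqrt{S\log T})$. Moreover, $\sum_{t\le T}\|x_t\|^2_{B_t^{-1}}\le2S\log(T+1)$ always holds.
\end{Theorem}

\begin{Lemma}[Gaussian Comparison]\label{lem:compare}
Let $\xi_1,\dots,\xi_M\in\R^D$ be independent, with $\|\xi_t\|_2\le1$ and $\sum_t\E[\xi_t\xi_t^\top]\preceq I$. Let $g\sim\mathcal N(0,I)$. For every seminorm,
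\[
\textstyle\E\big\|\sum_t(\xi_t-\E\xi_t)\big\|\le4\sqrt{2+\log D}\ \E\|g\| .
\]
\end{Lemma}

\begin{proof}
By symmetrization, the left side is at most $2\,\E\|\sum_t\varepsilon_t\xi_t\|$ for independent random signs $\varepsilon_t$. Let $g_t$ be independent standard Gaussians. Since $\E|g_t|\ge\frac12$, Jensen's inequality bounds this by $4\,\E\|\sum_tg_t\xi_t\|$.

Given the $\xi_t$, the last sum is Gaussian with covariance $\sum_t\xi_t\xi_t^\top$. Let $\lambda_{\max}$ be the largest eigenvalue of this matrix. The conditional expected seminorm is then at most $\sqrt{\lambda_{\max}}\,\E\|g\|$. Under our hypotheses, the matrix Chernoff bound \cite[Theorem 5.1.1]{Tro15} gives $\E\lambda_{\max}\le(e-1)+\log D$. Jensen's inequality finishes the proof.
\end{proof}

\end{document}
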